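\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\numberwithin{equation}{section}

\title{Improved CR Sobolev inequalities by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of Yan's improved Sobolev inequalities for the CR GJMS operators on $S^{2n+1}$ under moment constraints of any order. Concentration compactness is replaced by the expansion of a single square and by Carath\'eodory's theorem. The proof is the same for all orders of the operator, including fractional ones, and it bounds the lower order constant by a power of $1/\epsilon$.
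\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem of Yan \cite{Yan22}, restated as Theorem \ref{improve} below. It says that the leading constant in the higher-order CR Sobolev inequality drops when moments of $|F|^p\,d\xi$ vanish.

Inequalities of this kind go back to Aubin \cite{Aubin79}, who treated first moments on the round sphere. Hang and Wang \cite{HW22} reached higher moments by arguing by contradiction and applying the concentration compactness principle of Lions \cite{Lions85}. The proof in \cite{Yan22} follows their scheme, as do its fractional \cite{Yan23} and quaternionic \cite{RY26} versions. Nearly all the work in \cite{Yan22} goes into establishing that principle for a subelliptic operator of order $2k$. This takes the Brezis--Lieb lemma, compact embeddings of Folland--Stein spaces to discard commutators with cutoff functions, Lions' reverse H\"older lemma for measures, and a blow-up at each atom. The blow-up can be avoided by applying the sharp inequality to cutoffs, as Lions does, but the commutators, the compact embeddings and the analysis of limit measures remain. The proof given here needs none of these.

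We first fix notation. Let $S=S^{2n+1}\subset\C^{n+1}$ carry its standard contact form $\theta_0$ and the volume form $d\xi=\theta_0\wedge(d\theta_0)^n$. For an integer $k$ with $1\leqslant k<n+1$, put
\[
Q=2n+2,\qquad p=\frac{2Q}{Q-2k},\qquad \theta=\frac2p=\frac{Q-2k}{Q}\in(0,1).
\]
Let $P_k^{\theta_0}$ be the CR GJMS operator of order $2k$, and let
\[
E(F)=\int_S\bar F\,P_k^{\theta_0}F\,d\xi
\]
be its quadratic form on the Folland--Stein space $S^{k,2}(S)$. As in \cite{Yan22}, the starting point is the unconstrained sharp inequality of Frank and Lieb \cite{FL12}:
\begin{equation}\label{sharp}
\|F\|_p^2\leqslant C_{n,2k}\,E(F),\qquad
C_{n,2k}=\frac{1}{(4\pi)^k}\,\frac{\Gamma^2(\frac{n+1-k}{2})}{\Gamma^2(\frac{n+1+k}{2})}.
\end{equation}

Given integers $w,w'\geqslant0$, let $\overline{\PP}_{w,w'}$ be the set of polynomials $g(z,\bar z)$ that are homogeneous of some bidegree $(a,b)$ with $a\leqslant w$, $b\leqslant w'$ and satisfy $\int_Sg\,d\xi=0$. Let $\mathcal M^c_{w,w'}$ be the set of probability measures $\nu=\sum_i\nu_i\delta_{x_i}$, carried by at most countably many distinct points of $S$, that annihilate $\overline{\PP}_{w,w'}$. Set
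\[
\Theta=\Theta(w,w';\theta,2n+1)=\inf\Big\{\sum_i\nu_i^{\theta}\;;\;\nu\in\mathcal M^c_{w,w'}\Big\}\geqslant1 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{Yan22}}]\label{improve}
For each $\epsilon>0$ there is a constant $C(\epsilon)$, depending also on $n,k,w,w'$, such that every $F\in S^{k,2}(S)$ with
\begin{equation}\label{constraint}
\int_S g\,|F|^p\,d\xi=0\qquad\text{for all } g\in\overline{\PP}_{w,w'}
\end{equation}
satisfies
\begin{equation}\label{main}
\Big(\int_S|F|^p\,d\xi\Big)^{\frac2p}\leqslant
\Big(\frac{C_{n,2k}}{\Theta}+\epsilon\Big)\int_S\bar F\,P_k^{\theta_0}F\,d\xi
+C(\epsilon)\int_S|F|^2\,d\xi .
\end{equation}
\end{theorem}

\begin{remark}\label{more}
The proof gives a little more. The last integral in \eqref{main} can be replaced by $\|F\|_1^2$, and $C(\epsilon)$ grows at most like a power of $1/\epsilon$ as $\epsilon\to0$. An argument by contradiction gives no bound on $C(\epsilon)$. The proof also applies verbatim to real $k\in(0,n+1)$, the case treated in \cite{Yan23}, with the operator defined by \eqref{eigen}. Finally, $\overline{\PP}_{w,w'}$ may be replaced by any finite-dimensional space of Lipschitz functions of mean zero.
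\end{remark}

\begin{remark}
We use only that \eqref{sharp} holds. The value of $C_{n,2k}$ and the extremal functions play no role. Thus one may read $C_{n,2k}$ as the unknown best constant, which is what is needed when Theorem \ref{improve} is used to prove that extremals exist \cite[Section 4]{Yan22}.
\end{remark}

The key idea is to localize the inverse of $P_k^{\theta_0}$ instead of the operator itself. The inverse has a kernel that is bounded away from the diagonal, so one can cut off by characteristic functions and nothing has to be differentiated. One test function then shows that, for separated sets $K_i$,
\[
\sum_i\|F\|_{L^p(K_i)}^2\leqslant C_{n,2k}\,E(F)+\text{a lower order term};
\]
see Lemma \ref{separated}. It remains to choose the sets so that the left side is almost $\Theta\|F\|_p^2$ or larger. Lemma \ref{grid} shows that the slightly shrunken cubes of a fine grid will do.

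Several ingredients have precedents. That an inequality improves when the mass is spread over separated sets is known from the work of Chen and Li \cite{CL91} on the Moser--Trudinger inequality. Completing a square to compare the Sobolev inequality with its dual is a standard device; see \cite[Section 2]{DJ14}. Adding an atom to restore a vanishing barycenter appears in the proof of \cite[Lemma 3.2]{HW22}, and averaging over translates of a grid is the shifting trick of \cite{HM85}.

The closest direct argument we know is that of Zhou and Zou \cite[Theorem 1.6]{ZZ26}. They obtain a polynomial remainder for the first-order inequality on the round sphere by applying the Sobolev inequality along a carefully chosen partition of unity and analyzing almost vanishing moments. For Moser--Trudinger--Onofri inequalities they combine a mass separation lemma with Green's representation. Our division into two lemmas is parallel to theirs. What makes the present proof short, and independent of $k$, is the test function \eqref{test}, which takes the place of the partition of unity. We also mention that for $k=1$ and $w+w'=1$, Wei and Yan \cite{WY26} prove \eqref{main} with $\epsilon=0$ and the optimal lower order term. Their much longer variational argument also uses the dual inequality in low dimensions. We do not address $\epsilon=0$.

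Section 2 recalls the Green's function of $P_k^{\theta_0}$ and the dual form of \eqref{sharp}. Section 3 contains the two lemmas and the proof of Theorem \ref{improve}.

\section{Preliminaries}

Functions are complex-valued, $\langle u,v\rangle=\int_S\bar uv\,d\xi$, and $p'=p/(p-1)$. All distances are Euclidean distances in $\C^{n+1}=\R^Q$.

\subsection{CR GJMS operators on $S^{2n+1}$}
The space $L^2(S)$ is the orthogonal sum of the spaces $\mathcal H_{j,l}$ of spherical harmonics of bidegree $(j,l)$. The operator $P_k^{\theta_0}$ acts on $\mathcal H_{j,l}$ as multiplication by
\begin{equation}\label{eigen}
2^k\lambda_j\lambda_l,\qquad
\lambda_j=\frac{\Gamma(j+\frac{n+1+k}{2})}{\Gamma(j+\frac{n+1-k}{2})}\geqslant\lambda_0>0;
\end{equation}
see \cite[Section 1]{BFM13}. The factor $2^k$ is a normalization. With $\theta_0=\frac i2\sum_j(z_jd\bar z_j-\bar z_jdz_j)$, for which $S$ has volume $(2\pi)^{n+1}$, it makes \eqref{sharp} an equality for constant functions. Other conventions only rescale $C_{n,2k}$ and do not affect the proof.

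As usual, $E$ is understood as a closed quadratic form. Its domain is $S^{k,2}(S)$, in which finite sums of spherical harmonics are dense. By \eqref{eigen}, the inverse $G=(P_k^{\theta_0})^{-1}$ maps $L^2(S)$ into this domain, and
\begin{equation}\label{square}
E(u-Gf)=E(u)-2\,\mathrm{Re}\,\langle u,f\rangle+\langle f,Gf\rangle
\end{equation}
for $u\in S^{k,2}(S)$ and $f\in L^2(S)$. In particular $E(Gf)=\langle f,Gf\rangle$. H\"older's inequality and \eqref{sharp} give $\langle f,Gf\rangle^2\leqslant\|f\|_{p'}^2\,C_{n,2k}E(Gf)$, and hence the dual form of \eqref{sharp}:
\begin{equation}\label{dual}
\langle f,Gf\rangle\leqslant C_{n,2k}\|f\|_{p'}^2,\qquad f\in L^2(S).
\end{equation}

\subsection{The Green's function}
By \cite[Corollary 5.3]{FL12}, for $0<\alpha<\frac{n+1}{2}$ the integral operator with the integrable kernel $|1-\xi\cdot\bar\eta|^{-2\alpha}$ acts on $\mathcal H_{j,l}$ as multiplication by
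\[
c(n,\alpha)\,\frac{\Gamma(j+\alpha)}{\Gamma(j+n+1-\alpha)}\,\frac{\Gamma(l+\alpha)}{\Gamma(l+n+1-\alpha)},
\qquad c(n,\alpha)>0 .
\]
Taking $\alpha=\frac{n+1-k}{2}$ and comparing with \eqref{eigen} gives the well-known fact that the kernel of $G$ is a positive multiple of $|1-\xi\cdot\bar\eta|^{-(n+1-k)}$. Since $|1-\xi\cdot\bar\eta|\geqslant1-\mathrm{Re}\,\xi\cdot\bar\eta=\frac12|\xi-\eta|^2$, there is a constant $B=B(n,k)$ such that
\begin{equation}\label{kernel}
0<G(\xi,\eta)\leqslant B\,|\xi-\eta|^{2k-Q}.
\end{equation}

\section{Improved CR Sobolev inequalities}

Below, $A$ denotes a positive constant that depends only on $n,k,w,w'$ and may change from line to line. The first lemma does not involve the moment constraints.

\begin{lemma}\label{separated}
Let $K_1,\dots,K_N\subset S$ be compact sets at mutual distance at least $\rho>0$. If $F\in S^{k,2}(S)$ and $\|F\|_p=1$, then
\[
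\sum_{i=1}^N\Big(\int_{K_i}|F|^p\,d\xi\Big)^{\theta}
\leqslant C_{n,2k}\,E(F)+AN^2\rho^{2k-Q}\,\|F\|_1^{\frac{2}{p-1}}.
\]
\end{lemma}

\begin{proof}
By \eqref{sharp}, both sides and $\|F\|_p$ are continuous in the norm $E^{1/2}$, so by density we may assume that $F$ is bounded. Write $C=C_{n,2k}$, $m_i=\int_{K_i}|F|^pd\xi\leqslant1$ and $M=\sum_im_i^\theta$. Discard the sets with $m_i=0$, and put
\begin{equation}\label{test}
f=\sum_if_i,\qquad f_i=m_i^{\theta-1}\,|F|^{p-2}F\,\mathbf 1_{K_i}.
\end{equation}
Then $\langle F,f\rangle=M$ and $\|f_i\|_{p'}^2=m_i^{2\theta-2+2/p'}=m_i^\theta$. By H\"older's inequality,
\[
\|f_i\|_1=m_i^{\theta-1}\int_{K_i}|F|^{p-1}d\xi
\leqslant m_i^{\theta-1+\frac{p-2}{p-1}}\,\|F\|_1^{\frac1{p-1}}
\leqslant\|F\|_1^{\frac1{p-1}},
\]
because the exponent of $m_i$ equals $\frac{p-2}{p(p-1)}>0$. We estimate the terms $\langle f_i,Gf_j\rangle$ by \eqref{dual} when $i=j$ and by \eqref{kernel} when $i\neq j$. This gives
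\[
\langle f,Gf\rangle\leqslant CM+R,\qquad R=BN^2\rho^{2k-Q}\|F\|_1^{\frac2{p-1}} .
\]
Therefore, by \eqref{square},
\[
0\leqslant E(CF-Gf)=C^2E(F)-2CM+\langle f,Gf\rangle\leqslant C^2E(F)-CM+R .
\]
Dividing by $C$ proves the lemma.
\end{proof}

The second lemma is an elementary statement about measures. We round a measure to a grid and repair its moments with a fixed number of small atoms.

\begin{lemma}\label{grid}
Assume $w+w'\geqslant1$. Let $\mu$ be a Borel probability measure on $S$ that annihilates $\overline{\PP}_{w,w'}$, and let $0<h<1$. Then there are $N\leqslant(4/h)^Q$ compact sets $K_1,\dots,K_N\subset S$, at mutual distance at least $h^2$, such that
\[
\sum_{i=1}^N\mu(K_i)^\theta\geqslant\Theta-Ah^\theta .
\]
\end{lemma}

\begin{proof}
The real and imaginary parts of the elements of $\overline{\PP}_{w,w'}$ span a real vector space of functions on $S$. Fix a basis $g_1,\dots,g_d$ and let $\Phi=(g_1,\dots,g_d)\colon S\to\R^d$. The hypothesis on $\mu$ reads $\int\Phi\,d\mu=0$.

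The origin is an interior point of the convex hull of $\Phi(S)$. Otherwise $a\cdot\Phi\geqslant0$ on $S$ for some $a\neq0$. As $a\cdot\Phi$ is continuous with mean zero, it would vanish identically, contradicting linear independence. So the hull contains a closed ball of some radius $r>0$ about the origin. By Carath\'eodory's theorem, each point of this ball is a convex combination of $d+1$ points of $\Phi(S)$. In particular $\Theta<\infty$, and by scaling every $v\in\R^d$ can be written as
\begin{equation}\label{cara}
v=\sum_{l=0}^dt_l\,\Phi(y_l),\qquad y_l\in S,\quad 0\leqslant t_l\leqslant|v|/r .
\end{equation}

Now consider the cubes $\tau+hj+[0,h-h^2]^Q$, $j\in\Z^Q$. They are at mutual distance at least $h^2$, and at most $(4/h)^Q$ of them meet $S$. If $\tau$ is uniformly distributed in $[0,h]^Q$, any given point is covered with probability $(1-h)^Q$. By Fubini's theorem we can fix $\tau$ so that the union of the cubes has $\mu$-measure at least $(1-h)^Q\geqslant1-Qh$. Let $K_1,\dots,K_N$ be their nonempty intersections with $S$. Choose $x_i\in K_i$, and put $m_i=\mu(K_i)$ and $v=-\sum_im_i\Phi(x_i)$. Since $\int\Phi\,d\mu=0$ and $\Phi$ is bounded and Lipschitz,
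\[
|v|=\Big|\sum_i\int_{K_i}\big(\Phi-\Phi(x_i)\big)\,d\mu+\int_{S\setminus\bigcup_iK_i}\Phi\,d\mu\Big|\leqslant Ah .
\]
With $t_l$ and $y_l$ as in \eqref{cara}, the measure
\[
\nu=\sum_{i=1}^Nm_i\delta_{x_i}+\sum_{l=0}^dt_l\delta_{y_l}
\]
satisfies $\int\Phi\,d\nu=0$ and has mass $\nu(S)\geqslant(1-h)^Q>0$. Hence $\nu/\nu(S)\in\mathcal M^c_{w,w'}$. Merging coincident atoms cannot increase the sum of the $\theta$-th powers of their masses, so the definition of $\Theta$ yields
\[
(1-Qh)\,\Theta\leqslant\nu(S)^\theta\,\Theta
\leqslant\sum_im_i^\theta+\sum_lt_l^\theta
\leqslant\sum_im_i^\theta+Ah^\theta .
\]
As $h\leqslant h^\theta$, the lemma follows.
\end{proof}

The theorem follows by putting the two lemmas together.

\begin{proof}[Proof of Theorem \ref{improve}]
If $w=w'=0$, then $\Theta=1$ and \eqref{main} follows from \eqref{sharp}. So let $w+w'\geqslant1$, and assume by homogeneity that $\|F\|_p=1$. Let $0<h<1$. By \eqref{constraint}, Lemma \ref{grid} applies to $\mu=|F|^pd\xi$. Using the resulting sets in Lemma \ref{separated}, with $\rho=h^2$, we get
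\[
\Theta-Ah^\theta\leqslant C_{n,2k}\,E(F)+As,\qquad s=h^{-4Q}\|F\|_1^{\frac2{p-1}} .
\]
Since $p>2$, considering the cases $s\leqslant h$ and $s>h$ shows that
\[
s\leqslant h+h^{2-p}s^{p-1}=h+h^{-\beta}\|F\|_1^2,\qquad \beta=4Q(p-1)+p-2 .
\]
Thus there is a constant $A_0=A_0(n,k,w,w')$ such that
\begin{equation}\label{quant}
\Theta-A_0h^\theta\leqslant C_{n,2k}\,E(F)+A_0h^{-\beta}\|F\|_1^2\qquad\text{for all }h\in(0,1).
\end{equation}
Put $\kappa=C_{n,2k}/\Theta+\epsilon$. Then $C_{n,2k}/\kappa<\Theta$, so we can choose $h$, independently of $F$, with $\Theta-A_0h^\theta\geqslant C_{n,2k}/\kappa$. Multiplying \eqref{quant} by $\kappa/C_{n,2k}$ gives
\[
\|F\|_p^2=1\leqslant\kappa\,E(F)+\frac{\kappa A_0}{C_{n,2k}}\,h^{-\beta}\,\|F\|_1^2 .
\]
Since $\|F\|_1^2\leqslant\mathrm{vol}(S)\,\|F\|_2^2$, this proves \eqref{main}. For $\epsilon\leqslant1$ one can take $h$ to be a fixed multiple of $\epsilon^{p/2}$. Hence $C(\epsilon)\leqslant A\epsilon^{-\beta p/2}$, as claimed in Remark \ref{more}.
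\end{proof}

\end{document}
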